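\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Weil}{{\rm W}_{K,d}}
\newcommand{\Val}{{\rm V}_{K,d}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Symmetric Three-Valued Weil Sums]{Symmetric Three-Valued Weil Sums in Degrees with Small Odd Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weil sum $W_{K,d}(a)=\sum_{x\in K}\psi(x^d+ax)$, with $d$ coprime to $|K^\times|$, is called symmetric three-valued if its values on $K^\times$ are $0$ and $\pm A$. Aubry, Katz, and Langevin proved that this never happens when the degree of the finite field $K$ is a power of $2$. We determine when it happens if the degree is $3$, $5$, or $7$ times a power of $2$. Apart from finitely many fields, counted over all characteristics together, the only exponents are the classical ones of Gold, Kasami, Welch, Trachtenberg, and Helleseth. In an arbitrary degree, we show that the number of inequivalent exponents is bounded in terms of the odd part of the degree alone. Both results come from a study of the exponents whose Weil sums are exceptionally divisible by the characteristic.
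\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite field of characteristic $p$ and order $q=p^n$, with canonical additive character $\psi_K$. For $a\in K$, consider the Weil sum
\[
\Weil(a)=\sum_{x\in K}\psi_K(x^d+ax),
\]
where the exponent $d$ is always assumed to be coprime to $q-1$. These sums give the cross-correlation of maximal linear sequences, the Walsh spectra of power permutations, and the weights of certain cyclic codes; see the survey \cite{Katz-Survey}.

The exponent $d$ is {\it degenerate} over a subfield $F$ of $K$ if it is a power of $p$ modulo $|F^\times|$. The exponents $p^jd$ and $p^j/d$ modulo $q-1$ are said to be {\it equivalent} to $d$, and they give the same set of values. Helleseth \cite[Theorem 4.1]{Helleseth} proved that $\Weil$ takes at least three values on $K^\times$ unless $d$ is degenerate over $K$. If it takes exactly three, then they are integers and one of them is $0$ \cite[Theorems 1.7, 1.9]{Katz}. The sum is {\it symmetric three-valued} if the other two are opposites, as they are in every known example.

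The oldest examples are attached to a subfield $F$ of order $Q$ and odd index $g=[K:F]>1$. They are shown in Table \ref{classical}, and we call them the {\it classical exponents for $K/F$}. The remaining known families all have $p=2$ and $4\nmid n$, or $p=3$ and $2\nmid n$ \cite[Table 1]{AKL}. It has been conjectured that the known list is complete (see \cite[Section 1]{Nguyen}).

\begin{table}[ht]
\caption{Classical Exponents ($q=Q^g$, $g>1$ odd, $\gcd(i,g)=1$)}\label{classical}
\begin{tabular}{c|c|c|c}
$p$ & $d$ & values of $\Weil$ & reference\\
\hline\hline
$2$ & $Q^i+1$ & $0,\ \pm\sqrt{Qq}$ & \cite{Gold}\\
odd & $(Q^{2i}+1)/2$ & $0,\ \pm\sqrt{Qq}$ & \cite{Trachtenberg,Helleseth}\\
any & $Q^{2i}-Q^i+1$ & $0,\ \pm\sqrt{Qq}$ & \cite{Kasami,Trachtenberg,Helleseth}
\end{tabular}
\end{table}

The main theorem of Aubry, Katz, and Langevin \cite[Theorem 1.4]{AKL} is an obstruction: if $\Weil$ is symmetric three-valued, then $d$ cannot cease to be degenerate in a quadratic step between subfields of $K$. They drew the following consequences \cite[Proposition 1.3, Corollary 1.5, Theorem 1.7, Section 7]{AKL}, which extend the binary results of \cite{CMPR,McGuire-Calderbank}.

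\begin{theorem}[Aubry-Katz-Langevin, 2015]\label{old}
Write $n=2^sg$ with $g$ odd, and let $F$ be the subfield of $K$ of order $Q=p^{2^s}$. Suppose that $\Weil$ is symmetric three-valued with values $0,\pm A$. Then $d$ is degenerate over $F$, and $|A|$ is a power of $p$ with $|A|\geq\sqrt{Qq}$. In particular, $g\neq1$.
\end{theorem}

Thus the list of symmetric three-valued sums is known, and empty, when $g=1$. The symmetry hypothesis in this case was removed for $p=2$ and $p=3$ in \cite{Feng,Katz,Katz-Divisibility}. When $g>1$ examples exist, and Theorem \ref{old} does not say which exponents give them. Our first main result answers this question for the next three values of $g$.

\begin{theorem}\label{main}
There is an absolute constant $Q_0$ with the following property. Let $n=2^sg$ with $g\in\{3,5,7\}$, let $F$ be the subfield of $K$ of order $Q=p^{2^s}$, and suppose that $Q\geq Q_0$. Then $\Weil$ is symmetric three-valued if and only if $d$ is equivalent to a classical exponent for $K/F$. In particular, the bound $|A|\geq\sqrt{Qq}$ of Theorem \ref{old} is then an equality.
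\end{theorem}

Only finitely many fields are excluded, and there is no restriction on the characteristic. For instance, the theorem covers the binary fields of degrees $3\cdot2^s$, $5\cdot2^s$, and $7\cdot2^s$ for all large $s$. Some fields do have to be excluded: the exponent $49$ over $\F_{2^{10}}$, found by Cusick and Dobbertin \cite{Cusick-Dobbertin}, is not equivalent to a classical one.

Like the obstruction in \cite{AKL}, Theorem \ref{main} rests on a statement about the $p$-adic valuation
\[
\Val=\min_{a\in K^\times}\val_p(\Weil(a)).
\]
If $d$ is degenerate over $F$ but not over $K$, and $[K:F]=2$, then $\Val=[F:\F_p]$ by \cite[Corollary 4.4]{AKL}. Our second result is the counterpart for steps of degree $3$, $5$, and $7$.

\begin{theorem}\label{valuation}
There is an absolute constant $Q_0$ with the following property. Let $F$ be a subfield of $K$ with $[K:F]=g\in\{3,5,7\}$ and $|F|\geq Q_0$. If $d$ is degenerate over $F$ but not over $K$, then
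\[
\Val\leq\frac{g+1}{2}\,[F:\F_p],
\]
with equality if and only if $d$ is equivalent to a classical exponent for $K/F$.
\end{theorem}

The point here is the case of equality. The closest earlier result is that of Katz, Langevin, Lee, and Sapozhnikov \cite[Theorem 1.1]{KLLS}, who proved that $\Val\leq2n/3$ for all nondegenerate $d$. This gives the inequality for $g=3$ without any condition on $|F|$. They also observed that classical exponents attain it.

Our third result holds for every $g$, and may be read as a quantitative extension of the nonexistence statement for $g=1$.

\begin{theorem}\label{count}
For each odd $g$ there is a constant $C(g)$ such that, for every prime $p$ and every $s\geq0$, the field $K$ of order $p^{2^sg}$ has at most $C(g)$ inequivalent exponents $d$ for which $\Weil$ is symmetric three-valued.
\end{theorem}

These results fall short of the conjectured classification in three respects. We keep the symmetry hypothesis of \cite{AKL} in Theorems \ref{main} and \ref{count}. For $g\geq9$ we bound the number of exponents but do not identify them. Finally, we argue by compactness, and obtain no explicit values of $Q_0$ and $C(g)$.

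The proofs start from Stickelberger's Theorem, which turns divisibility of Weil sums into an inequality between the digit sums of $x$ and $dx$. This is a standard device (see \cite{CCD,KLLS}). We use the inequality to show that a sequence of exponents, over larger and larger fields, has a subsequence described by a single element $D$ of a group algebra. Integers $x$ with long runs of equal digits then constrain the signs of the coefficients of $D$. Integers with periodic digits constrain their valuations at every prime, and the two kinds of information together determine $D$.

In Section \ref{digits} we set up the digit inequality, and in Section \ref{limit} we construct $D$. Sections \ref{signs} and \ref{magnitudes} treat the signs and the magnitudes of its coefficients. Theorem \ref{count} is proved in Section \ref{countproof}, and Theorems \ref{main} and \ref{valuation} in Section \ref{mainproof}.

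\section{Digit Sums and Valuation}\label{digits}

Let $q>2$ and $N=q-1$. Write $\{t\}$ for the fractional part of $t$, and set $\phi(t)=1-2\{t\}$. For $x\in\Z/N\Z$, put
\[
w(x)=\sum_{i=0}^{n-1}\left\{\frac{p^ix}{N}\right\},\qquad
\beta(x)=1-\frac{2w(x)}{n}=\frac1n\sum_{i=0}^{n-1}\phi\left(\frac{p^ix}{N}\right).
\]
Then $(p-1)w(x)$ is the sum of the base $p$ digits of the least nonnegative residue of $x$. The function $w$ is subadditive, and $w(-x)=n-w(x)$ for $x\neq0$. Stickelberger's Theorem gives
\[
\Val=n+\min_{x\neq0}\,(w(dx)-w(x));
\]
see \cite[Lemma 2.9]{KLLS}.

For an integer $g\geq2$, we say that the pair $(K,d)$ is {\it $g$-critical} if
\[
n=fg,\qquad d\equiv1\pmod{Q-1},\qquad \Val\geq\frac{(g+1)f}{2},
\]
where $f$ is an integer and $Q=p^f$. Applying the formula for $\Val$ to $x$ and $-x$, we see that a $g$-critical pair satisfies
\begin{equation}\label{bias}
|\beta(dx)-\beta(x)|\leq1-\frac1g\qquad\text{for all }x\in\Z/N\Z.
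\end{equation}
If $(K,d)$ is $g$-critical, then so are $(K,Qd)$ and $(K,1/d)$.

Our first step is to show that a small multiple of a critical exponent has few nonzero signed digits.

\begin{lemma}\label{sparse}
If $(K,d)$ is $g$-critical, then there is a congruence
\[
cd\equiv\sum_{j=1}^r\epsilon_jp^{a_j}\pmod N,
\]
in which $\epsilon_j=\pm1$, and $c\geq1$ and $r$ are bounded in terms of $g$ alone.
\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below depend only on $g$. Let $X_0,\ldots,X_{n-1}$ be independent geometric random variables on $\{0,1,2,\ldots\}$ with mean $\mu=(p-1)/(4g)$, and let $x=\sum X_ip^i$. Subadditivity gives $\E\,w(x)\leq n/(4g)$, so \eqref{bias} gives $\E\,\beta(dx)\geq1/(2g)$. The distribution of $x$ modulo $N$ is invariant under multiplication by $p$, so this says that $\E\,\phi(dx/N)\geq1/(2g)$.

Majorize $\phi$ by a fixed trigonometric polynomial with constant term at most $1/(4g)$. We obtain an integer $c$ with $1\leq c\leq C_1$ such that $|\E\,e^{2\pi\sqrt{-1}\,cdx/N}|\geq1/C_1$. Let $\theta_i\in(-1/2,1/2]$ be congruent to $cdp^i/N$ modulo $1$. By the formula for the characteristic function of a geometric variable, the last inequality reads
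\[
\prod_{i=0}^{n-1}\left(1+4\mu(1+\mu)\sin^2\pi\theta_i\right)\leq C_1^2.
\]
Since $\mu\geq p/(8g)$, it follows that $\sum_{i<n}(p\theta_i)^2\leq C_2$. The numbers $b_i=p\theta_i-\theta_{i+1}$ are integers with $\sum_{i<n}b_i^2\leq4C_2$, and
\[
\sum_{i=0}^{n-1}b_ip^{n-1-i}=N\theta_0\equiv cd\pmod N.\qedhere
\]
\end{proof}

\section{Passage to a Group Algebra}\label{limit}

In this section and the next two, we fix $g$ and a sequence of $g$-critical pairs $(K,d)$ with $Q\to\infty$. We suppress the index of the sequence, and ``eventually'' means for all but finitely many of its terms. After passing to a subsequence, we may assume that $c$, $r$, and the $\epsilon_j$ of Lemma \ref{sparse} are constant, and that either $p$ is constant or $p\to\infty$. We put $\Lambda=\Z[1/p]$ in the first case and $\Lambda=\Z$ in the second.

Let $L$ be the free abelian group on $e_0,\ldots,e_r$. Map it to $\Z/n\Z$ by $e_0\mapsto f$ and $e_j\mapsto a_j$ for $j\geq1$, and let $\alpha(\lambda)\in(-n/2,n/2]$ represent the image of $\lambda$. By a diagonal argument, we may assume that for each $\lambda\in L$, either $p^{|\alpha(\lambda)|}\to\infty$, or $p^{\alpha(\lambda)}$ is eventually equal to a constant $\chi(\lambda)$. The $\lambda$ of the second kind form a subgroup $L_0$, on which $\chi$ is a homomorphism. (If $p\to\infty$, then $\chi=1$ on $L_0$.) Since the group of positive reals is divisible, $\chi$ extends to a homomorphism from $L$ to that group.

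Let $\Delta=L/L_0$. The class of $e_0$ generates a subgroup $H$ of order $g$, and $\chi(e_0)=1$. We write elements of the group algebra $\R[\Delta]$ as $\xi=\sum\xi_a[a]$, and put $1_U=\sum_{a\in U}[a]$ for a finite set $U$.

Let $R$ be the subring of $\R[\Delta]$ spanned over $\Z$ by the elements $\chi(\lambda)[\lambda]$ with $\lambda\in L$. Two such elements with the same class in $\Delta$ differ by a factor that is a power of $p$, and eventually the corresponding residues $p^{\alpha(\lambda)}$ modulo $N$ differ by the same factor. Therefore
\[
\ev{\chi(\lambda)[\lambda]}=p^{\alpha(\lambda)}\bmod N
\]
defines a ring homomorphism $\xi\mapsto\ev\xi$ from $R$ to sequences of residues, where sequences that agree eventually are identified. For the same reason, each nonzero $\xi\in R$ can be written as
\begin{equation}\label{reduced}
\xi=\sum_{k=1}^hm_k\chi(\lambda_k)[\lambda_k],
\end{equation}
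with nonzero integers $m_k$, and with the $\lambda_k$ distinct modulo $L_0$.

This homomorphism is injective. Indeed, $p^{-\alpha(\lambda_1)}\ev\xi$ is represented by an integer $m_1+\sum_{k\geq2}m_kp^{t_k}$ with $0<t_k<n$, where $p^{t_k}$, $p^{n-t_k}$, and $p^{|t_k-t_l|}$ for $k\neq l$ all tend to infinity. This integer is eventually nonzero, and it is $o(N)$.

Now define
\[
D=\frac1c\sum_{j=1}^r\epsilon_j\chi(e_j)[e_j].
\]
Then $\ev{cD}=cd$, so that
\begin{equation}\label{action}
\ev{D\xi}=d\ev\xi\qquad\text{for }\xi\in cR.
\end{equation}
As $d$ is invertible modulo $N$, it follows that $D\xi\neq0$ for nonzero $\xi\in cR$. Also $\ev{1_H}=N/(Q-1)$ and $d\equiv1\pmod{Q-1}$, so injectivity gives
\begin{equation}\label{cone}
D\,1_H=1_H.
\end{equation}
In particular, the coefficients of $D$ sum to $1$.

For nonzero $\xi\in\R[\Delta]$, let $\av(\xi)$ be the average of $\sgn\xi_a$ over the support of $\xi$.

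\begin{lemma}\label{average}
For nonzero $\xi\in cR$, we have $\av(\xi)-\av(D\xi)\leq1-1/g$. The same holds for each nonzero $\xi\in\R[\Delta]$ with $\supp(D\xi)=\supp D+\supp\xi$.
\end{lemma}

\begin{proof}
The second statement follows from the first by a small perturbation of the nonzero coefficients and a rescaling. For the first, we construct a random integer $Z$ such that $\E\,\beta(\ev\xi Z)$ is close to $\av(\xi)$.

For real $t$, write $e^t=up^k$ with $1\leq u<p$ and $k\in\Z$, and put $z(t)=\lfloor u\rfloor p^k$. Then $e^t/2\leq z(t)\leq e^t$ and $z(t+\log p)=pz(t)$, and $z(t)$ is an integer for $t\geq0$. Fix a small $\eta>0$. Take a Poisson process of intensity $\eta$ on $[0,\log q)$, let $Z$ be the sum of $z(t)$ over its points, and let $\Pi\subseteq\R$ be its extension with period $\log q$. Then $Z/N=\sum_{t\in\Pi,\,t<0}z(t)$. For $\xi$ as in \eqref{reduced}, it follows that
\begin{equation}\label{poisson}
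\frac{p^i\ev\xi Z}{N}\equiv\sum_{k=1}^hm_k\sum_{t\in\Pi_k,\ t<0}z(t)\pmod1,
\end{equation}
where $\Pi_k=\Pi+(i+\alpha(\lambda_k))\log p$. The distribution of the right side does not depend on $i$.

Let $T=\eta^{-2}$. Eventually the sets $\Pi_k\cap[-T,0)$ come from disjoint arcs of the circle $\R/(\log q)\Z$, so they are independent Poisson processes. Let $t_1$ be the largest of all their points. With probability tending to $1$ as $\eta\to0$, it exists and lies in $[-T/2,-\eta^{-1/2}]$. Given $t_1$, the index $k$ with $t_1\in\Pi_k$ is uniformly distributed, and the sum of $e^{t-t_1}$ over the other points in $[-T,0)$ has expectation at most $h\eta$. The sum of $e^t$ over the points below $-T$ has expectation $h\eta e^{-T}$.

By Markov's inequality, with probability tending to $1$ the right side of \eqref{poisson} is therefore close to $0$ and has the sign of $m_k$. Since $\phi(t)$ is close to $\sgn t$ for small $t\neq0$, we conclude that $\E\,\beta(\ev\xi Z)$ is eventually as close to $\av(\xi)$ as we please, if $\eta$ is small enough. Apply this to both $\xi$ and $D\xi$, and use \eqref{action} and \eqref{bias} with $x=\ev\xi Z$.
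\end{proof}

\section{Signs of the Coefficients}\label{signs}

Let $E=\supp D$. By \eqref{cone}, $E$ meets $H$. Multiplying $d$ by a power of $Q$ translates $D$ by an element of $H$, so we may assume that $0\in E$. Let $G$ be the subgroup of $\Delta$ generated by $E$. Put $\sigma_a=\sgn D_a$ and $\sigma=\sum_a\sigma_a$.

For a finite subset $U$ of $G$, define
\[
\delta(U)=\min_\xi\Big(2\,|\{j:\xi_j<0\}|+\sum_{u\in U}\sgn(D\xi)_u\Big),
\]
where $\xi$ runs over the elements of $\R[G]$ with $(D\xi)_u\neq0$ for all $u\in U$. Thus $\delta(\emptyset)=0$. For $j$ in the difference set $U-E$, put
\[
U_j=U\cap(j+E),\qquad\kappa_j=\sum_{u\in U_j}\sigma_{u-j}.
\]
Counting in two ways gives
\begin{equation}\label{double}
\sum_{j\in U-E}\kappa_j=\sigma|U|,\qquad\sum_{j\in U-E}|U_j|=|E|\,|U|.
\end{equation}

We call the passage from $U$ to $U\sm U_j$ the {\it step at $j$}. Take a minimizing $\xi$ for $U\sm U_j$, and make $\xi_j$ very large and positive, or very large and negative. The resulting value for $U$ exceeds $\delta(U\sm U_j)$ by at most $\kappa_j$ or $2-\kappa_j$, respectively. Hence
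\begin{equation}\label{step}
\delta(U)\leq\delta(U\sm U_j)+1-|\kappa_j-1|.
\end{equation}
A step with $\kappa_j\neq1$ is {\it free}; it does not decrease $\delta$. A nonempty set that admits no free step is {\it blocked}. By \eqref{double},
\begin{equation}\label{blocked}
|U-E|=\sigma|U|\qquad\text{if $U$ is blocked.}
\end{equation}

\begin{lemma}\label{finite}
The group $G$ is finite, and $\delta(G)\geq|G|/g$.
\end{lemma}

\begin{proof}
For nonempty $U$, we may choose a minimizing $\xi$ with support exactly $U-E$, and with $D\xi$ supported on all of $U-E+E$: discard the other coefficients and perturb slightly upward. Then
\begin{equation}\label{gain}
\sum_j\sgn\xi_j-\sum_{u\in U}\sgn(D\xi)_u=|U-E|-\delta(U).
\end{equation}
If $G$ is finite, we take $U=G$, and Lemma \ref{average} gives $\delta(G)\geq|G|/g$.

Suppose that $G$ is infinite. It is finitely generated and abelian, so it has finite subsets $U$ with $|U-E+E|/|U|$ arbitrarily close to $1$. By \eqref{gain} and Lemma \ref{average}, some finite $U$ has $\delta(U)>0$. Choose a minimal such $U$.

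Let $H_0=H\cap G$, so that $D1_{H_0}=1_{H_0}$ by \eqref{cone}. Suppose that $j+H_0$ misses $U$ for some $j\in U-E$. Add $t[j]+|t|1_{j+H_0}$ to a minimizing $\xi$ for $U\sm U_j$. No coefficient of $\xi$ decreases, and $D\xi$ is unchanged on $U\sm U_j$. For large $|t|$ and a suitable sign of $t$, the points of $U_j$ contribute $-|\kappa_j|$. So $\delta(U)\leq\delta(U\sm U_j)\leq0$, a contradiction.

Hence $U-E\subseteq U+H_0$. The nonempty finite set $U+H_0$ is then invariant under translation by $G$, which is impossible.
\end{proof}

For the rest of this section and in the next, we assume that $g\in\{3,5,7\}$ and $D\neq1$. Since $D1_{H\cap G}=1_{H\cap G}$ and $g$ is prime, this implies that $H\subseteq G$.

\begin{lemma}\label{signsum}
We have $G=H$. Moreover, either $\sigma=1$, or $D$ has exactly two nonzero coefficients and both are positive. If $\sigma=1$, then $\delta(H)=1$, and $\delta(U)\leq0$ for all proper subsets $U$ of $H$.
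\end{lemma}

\begin{proof}
Since $\delta(G)>0$, any maximal sequence of free steps from $G$ ends at a blocked set $U_0$, and $\delta(G)\leq\delta(U_0)$. So $\sigma\geq1$ by \eqref{blocked}.

If $\sigma=1$, a blocked set satisfies $U-E=U$, so it is $G$. Free steps then lead from any proper subset $U$ to the empty set, and $\delta(U)\leq0$. Now \eqref{step} gives $\delta(G)\leq1$, and Lemma \ref{finite} gives $G=H$ and $\delta(H)=1$.

Suppose next that $D$ has no negative coefficient. Then $E\subseteq H$ by \eqref{cone}, so $G=H$. If $|E|\geq3$, cover $H$ greedily by translates of $E$. When $t$ translates have been chosen and $u$ points remain, some other translate contains at least $3u/(g-t)$ of them. For $g=3,5,7$, the successive numbers of remaining points are therefore at most $(3,0)$, $(5,2,0)$, and $(7,4,2,0)$. So $H=I+E$ for some $I$ with $|I|\leq(g-1)/2$, and $\xi=-1_I$ shows that $\delta(H)<0$. This is false, so $|E|=2$.

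It remains to rule out the case where $\sigma\geq2$ and $D$ has a negative coefficient. In a blocked set $U$, every $|U_j|$ is odd, and $|U_j|\geq3$ if $j=u-a$ with $u\in U$ and $\sigma_a=-1$. Induction using \eqref{step} gives
\begin{equation}\label{third}
\delta(U)\leq|U|/3\qquad\text{for all }U\subseteq G.
\end{equation}
The set $G$ is not blocked, so $U_0$ is reached in $t\geq1$ steps. These are made at distinct points outside $U_0-E$, so
\begin{equation}\label{room}
\sigma|U_0|\leq|G|-t.
\end{equation}
Thus $\delta(G)<|G|/(3\sigma)$, which contradicts Lemma \ref{finite} unless $\sigma=2$ and $g=7$. In that case $|E|$ is even and at least $4$, and $7$ divides $|G|$. We finish by showing that $\delta(G)<|G|/7$.

Suppose that $|E|=4$, and let $a$ be the unique point with $\sigma_a=-1$. The set $E-a$ generates $G$, so it has an element $b$ of order at least $7$, and $b+E\neq E$. If $|(b+E)\sm E|=1$, then $E$ is an arithmetic progression with difference $b$. In this event $E-a$ contains $2b$ or $-2b$, and we replace $b$ by that element. We now have $|(b+E)\sm E|\geq2$ and $b+a\in E$. So we may begin with the free steps at $0$ and $b$, the second of which removes only $\kappa_b\in\{2,3\}$ points. Then $|G|-|U_0|<4t$, and \eqref{room} gives $|U_0|<3|G|/7$. Now \eqref{third} gives $\delta(G)<|G|/7$.

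Suppose that $|E|\geq6$. If $\delta(U)\leq|U|/4$ for all $U$, then $\delta(G)<|G|/8$ by \eqref{room}. Otherwise take a minimal $U$ with $\delta(U)>|U|/4$. By \eqref{step}, it is blocked, every $|U_j|$ is at most $3$, and $U\sm U_j$ is empty or blocked whenever $|U_j|=3$. By \eqref{double} and \eqref{blocked}, the average of $|U_j|$ is $|E|/2$, so $|E|=6$ and every $|U_j|$ is $3$.

Fix $j\in U-E$. By \eqref{blocked}, there are exactly six points $k$ in $U-E$ but not in $(U\sm U_j)-E$, and each has $U_k=U_j$. These six points make up $u-E$ for each of the three $u\in U_j$. So the stabilizer $P$ of $E$ has order $3$ or $6$. Since $7$ divides $|G|$, we must have $|P|=3$ and $E=P\cup(b+P)$, where $b$ generates $G/P$. Disjoint translates $E$, $2b+E$, $4b+E,\ldots$ cover all but at most three points of $G$, and the corresponding steps are free. So $\delta(G)\leq1$ by \eqref{third}, whereas $|G|\geq21$.
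\end{proof}

We now identify $H$ with $\Z/g\Z$, so that $\ev{[a]}=Q^a$. We have $D\in\Q[H]$, and after enlarging $c$ we may assume that $cD\in\Z[H]$. Eventually \eqref{action} holds for all $\xi\in c\Z[H]$ simultaneously.

Multiplication by $D$ is injective on $\Q[H]$, so $D$ is invertible. The exponents $1/d$ and the element $D^{-1}$ satisfy \eqref{bias}, \eqref{action}, and \eqref{cone}, with another value of $c$. So everything we prove about $D$ applies to $D^{-1}$ as well. For $\gamma>0$ and $b\neq0$, we have
\begin{equation}\label{geometric}
(1+\gamma[b])^{-1}=\frac{1}{1+\gamma^g}\sum_{k=0}^{g-1}(-\gamma)^k[kb].
\end{equation}
By Lemma \ref{signsum}, after replacing $d$ with $1/d$ if necessary, we may therefore assume that
\[
\sigma=1,\qquad\text{and $\rho=|E|$ is odd with }3\leq\rho\leq g.
\]

\begin{lemma}\label{alternating}
If $\rho<g$, then there are $a_0,b\in H$ with $b\neq0$, and positive numbers $x_0,\ldots,x_{\rho-1}$ and $\gamma$, such that
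\[
D=\sum_{k=0}^{\rho-1}(-1)^kx_k[a_0+kb],
\]
and $x_k\leq\gamma x_{k-1}$ and $\gamma x_k\leq x_{k+1}$ for every odd $k<\rho$.
\end{lemma}

\begin{proof}
Let $U$ be a proper subset of $H$ with $\delta(U)\geq0$. By \eqref{step} and Lemma \ref{signsum}, all its $\kappa_j$ lie in $\{0,1,2\}$. One such set is $H\sm E$, which has two or four points. If it has four, then $\rho=3$, and it admits a free step. This step has even $\kappa_j$, so it removes exactly two points. In either case we obtain a set $U=\{u,u+b\}$ with $b\neq0$ and $\delta(U)\geq0$.

If $\sigma_a=-1$, then taking $j=u-a$ and $j=u+b-a$ shows that $\sigma_{a+b}=\sigma_{a-b}=1$. Split $E$ into maximal progressions with difference $b$. Each has more positive than negative signs. As $\sigma=1$, there is only one, and its signs alternate.

Since $\delta(U)\geq0$, no $\xi$ with nonnegative coefficients makes both $(D\xi)_u$ and $(D\xi)_{u+b}$ negative. So a line through the origin separates the cone spanned by the vectors $(D_{a-b},D_a)$ from the open negative quadrant. That is, there are $\gamma_0,\gamma_1\geq0$, not both zero, with $\gamma_0D_{a-b}+\gamma_1D_a\geq0$ for all $a$. Neither is zero, as $D$ has a negative coefficient. Take $\gamma=\gamma_0/\gamma_1$.
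\end{proof}

\section{Magnitudes of the Coefficients}\label{magnitudes}

We keep the assumptions of the previous section, including $\sigma=1$. The next lemma refines Lemma \ref{average} by allowing some coefficients to be left out.

\begin{lemma}\label{torsion}
Let $\zeta\in\Q[H]$ and $\xi\in\R[H]$, and suppose that no coefficient of $\xi$ or $D\xi$ is zero. Then
\[
\sum_{a:\ \zeta_a\in\Lambda}\sgn\xi_a-\sum_{a:\ (D\zeta)_a\in\Lambda}\sgn(D\xi)_a\leq g-1.
\]
\end{lemma}

\begin{proof}
Choose $M\geq1$ with $M\zeta\in c\Z[H]$, and let $Q'=M\lfloor Q/M\rfloor$. We may assume that $\xi\in c\Z[H]$, and that the coefficients of $\xi$ and $D\xi$ are large in absolute value in terms of $\zeta$, $D$, and $M$. For any $X\in\Z[H]$, $a\in H$, and $0\leq i<f$, we have
\begin{equation}\label{expansion}
\frac{p^iQ^{-a-1}\ev X}{N}\equiv p^i\sum_{k\geq0}\frac{X_{a-k}}{Q^{k+1}}\pmod1,
\end{equation}
where the numerator on the left is computed modulo $N$. The average of $\phi$ over these $n$ numbers is $\beta(\ev X)$.

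Take $X=\pm Q'\zeta+\xi$. The right side of \eqref{expansion} becomes
\[
\pm p^i\zeta_a+\frac{p^i}{Q}\,(\xi_a+O(1)),
\]
where the error is eventually bounded in terms of $\zeta$ and $M$ alone. If $p$ is constant, discard the $o(f)$ values of $i$ within $\sqrt f$ of $0$ or $f$. Then in all cases the second term tends to $0$ and has the sign of $\xi_a$.

If $\zeta_a\in\Lambda$, the first term is an integer, and $\phi$ takes the value $\sgn\xi_a+o(1)$. If not, the first term is a noninteger with bounded denominator, and $\phi$ takes the value $\pm\phi(p^i\zeta_a)+o(1)$. The same analysis applies to $DX$. Use \eqref{bias} with $x=\ev X$, and add the inequalities for the two choices of sign. The terms of the second kind cancel, and the lemma follows.
\end{proof}

When $p$ is constant, Lemma \ref{torsion} says nothing about the powers of $p$ in the coefficients of $D$. The proof of the next lemma recovers this information by counting borrows.

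\begin{lemma}\label{product}
Let $\pi\in\{\pm1\}^H$ have sum $1$, and let $\pi'$ agree with $(\sigma_a)$ on $E$ and with $\pi$ off $E$. Suppose that there is $t\neq0$ with $\pi'_a=\pi_{a-t}$ for all $a$. If $S=\{a\in E:\sigma_a\neq\pi_a\}$, then
\[
\prod_{a\in S}|D_a|^{\sigma_a}\leq1.
\]
\end{lemma}

\begin{proof}
It suffices to show that $v_\ell=\sum_{a\in S}\sigma_a\val_\ell(D_a)\leq0$ for every prime $\ell$. Since $\pi$, $\pi'$, and $(\sigma_a)$ all have sum $1$, we have
\[
\sum_{a\in S}\sigma_a=0,\qquad\sum_{a\notin E}\pi_a=0.
\]
For large $M$, put $\xi^{(\nu)}=\sum_{k=0}^{\nu-1}M^k[kt]$. The sign of each coefficient of $D\xi^{(\nu)}$ is that of its last nonzero term. Now start from $\pi$, and overwrite it with the signs of $D$, $[t]D$, $[2t]D,\ldots$ in turn, each on its support. By hypothesis, each overwriting translates the pattern by $t$. After $g$ of them, every position has been overwritten. Hence
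\begin{equation}\label{pattern}
\sgn(D\xi^{(\nu)})_a=\pi_{a-\nu t}\qquad\text{for }\nu\geq g.
\end{equation}

First let $\ell$ be a prime that is not invertible in $\Lambda$. For $k\in\Z$, let $E_k=\{a\in E:\val_\ell(D_a)\geq k\}$. Let $\iota$ be $1$ if $k\leq0$, and $0$ otherwise. Take $\zeta=c'\ell^{-k}[0]$, where $c'$ is the part of $c$ prime to $\ell$. Lemma \ref{torsion} with $\xi=\xi^{(g)}$ gives $\iota\leq\sum_{a\in E_k}\pi_a$. If we make $\xi_0$ very large and negative, it gives $\sum_{a\in E_k}\sigma_a\leq\iota$ instead. So $\sum_{a\in S\cap E_k}\sigma_a\leq0$. Summing over all $k\geq\min_a\val_\ell(D_a)$ yields $v_\ell\leq0$.

It remains to treat $\ell=p$ when $p$ is constant, so that $f\to\infty$. Let $\wt$ denote the base $p$ digit sum of a nonnegative integer. Choose $e$ such that $p^e$ exceeds $c$ and all $|cD_a|$, and let $m=c(p^e-1)$. Then $m$ and the integers $|mD_a|$ for $a\in E$ all have the same digit sum $\omega=e(p-1)$. Take $M=p^h$ with $h$ large and fixed, and put
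\[
\nu=\lfloor f/h\rfloor,\qquad X=m\xi^{(\nu)},\qquad x=\ev X.
\]
Then $(p-1)w(x)=\nu\omega$.

The coefficients of $DX$ are nonzero and less than $Q-1$ in absolute value. So the $a$th base $Q$ digit of $dx=\ev{DX}$ is the residue modulo $Q$ of $(DX)_a$ or of $(DX)_a-1$. Expand these $g$ digits in base $M$. For $g\leq k<\nu$, the borrows into and out of place $k$ are given by \eqref{pattern}. Thus the $g$ digits in place $k$ are, in some order,
\[
y_a=mD_a-\frac{1-\pi_a}{2}+M\,\frac{1-\pi'_a}{2}\qquad(a\in H).
\]
Since $\wt(M-1-y)=h(p-1)-\wt(y)$ for $0\leq y<M$, we find that
\[
\wt(y_a)=h(p-1)\frac{1-\pi'_a}{2}+
\begin{cases}
\sigma_a\omega&\text{if }a\notin S,\\
\sigma_a\wt(|mD_a|-1)&\text{if }a\in S.
\end{cases}
\]
Also $\wt(y-1)=\wt(y)-1+(p-1)\val_p(y)$ for $y\geq1$. Therefore
\[
\sum_{a\in H}\wt(y_a)=h(p-1)\frac{g-1}{2}+\omega+(p-1)v_p.
\]
Only boundedly many base $p$ digits lie outside these places, so
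\[
w(dx)-w(x)=\frac{f(g-1)}{2}+\nu v_p+O(1).
\]
By \eqref{bias}, the left side is at most $f(g-1)/2$. As $\nu\to\infty$, we get $v_p\leq0$.
\end{proof}

We can now determine $D$.

\begin{proposition}\label{shape}
There are $a_0,b\in H$ with $b\neq0$ such that
\[
D=\sum_{k=0}^{\rho-1}(-1)^k[a_0+kb].
\]
\end{proposition}

\begin{proof}
Suppose first that $\rho<g$, and use the notation of Lemma \ref{alternating}. For $1\leq j\leq(\rho-1)/2$, define $\pi$ by $\pi_{a_0+kb}=(-1)^k$ for $2j\leq k<2j+g$. Then $\pi'_{a_0+kb}=(-1)^k$ for $0\leq k<g$, and $S=\{a_0+kb:0\leq k<2j\}$. Lemma \ref{product} gives
\begin{equation}\label{ends}
x_0x_2\cdots x_{2j-2}\leq x_1x_3\cdots x_{2j-1}.
\end{equation}
Reading the progression backward gives the same inequality with $x_{\rho-1-k}$ in place of $x_k$.

For $j=1$, these inequalities are $x_0\leq x_1$ and $x_{\rho-1}\leq x_{\rho-2}$. Together with Lemma \ref{alternating} they force $\gamma=1$, so $x_k\leq x_{k\pm1}$ for odd $k$. Now \eqref{ends} and its reverse with $2j=\rho-1$ show that all the $x_k$ are equal. They equal $1$, since the coefficients of $D$ sum to $1$.

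Suppose next that $\rho=g$. For $j\neq0$, Lemma \ref{product} with $\pi_a=\sigma_{a-j}$ shows that
\[
\Sigma(j)=\sum_{a\in H}(\sigma_a-\sigma_{a-j})\log|D_a|\leq0.
\]
On the other hand, take $\xi=[j]+u[0]$ in the definition of $\delta(H)=1$. For all but finitely many $u>0$, we obtain
\[
0\leq\sum_a\sgn(D_{a-j}+uD_a)-1=\sum_{a:\ |D_{a-j}/D_a|<u}(\sigma_a-\sigma_{a-j}).
\]
Integration against $du/u$ gives $\Sigma(j)+\Sigma(-j)\geq0$. So $\Sigma(j)=0$ for all $j$, that is, $\sum_a\sigma_{a-j}\log|D_a|$ does not depend on $j$. The function $a\mapsto\sigma_a$ is nonconstant and integer-valued on a group of prime order, so none of its Fourier coefficients at nontrivial characters vanishes. Hence $|D_a|$ is constant, and $D_a=\sigma_a$.

We claim that $D^{-1}$ has no negative coefficient. If it had one, there would be a $y\in\R[H]$ with all coefficients negative and $(D^{-1}y)_0>0$. For small $\varepsilon>0$, the element $\xi=1_H-1+\varepsilon D^{-1}y$ has only positive coefficients. Its image $D\xi=1_H-D+\varepsilon y$ is negative at the $(g+1)/2$ points where $\sigma_a=1$, and positive elsewhere. This contradicts $\delta(H)=1$, and proves the claim.

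By Lemma \ref{signsum}, $D^{-1}$ has exactly two nonzero coefficients. The proposition now follows from \eqref{geometric}, since $|D_a|=1$ for all $a$.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{countproof}

By Theorem \ref{old}, we may assume that $g>1$, and each exponent to be counted is equivalent to a $d$ for which $(K,d)$ is $g$-critical.

Define the {\it height} of a $g$-critical pair as the least $B$ for which there is a congruence $cd\equiv\sum_{j=1}^r\pm p^{a_j}\pmod N$ with the following properties: $1\leq c\leq B$ and $r\leq B$, and for each $j$, one of $a_j,2a_j,\ldots,Ba_j$ lies within $B$ of a multiple of $n$. The height is finite. There are at most $B^2(2B+1)$ choices for each $a_j$ modulo $n$, and each congruence has at most $B$ solutions $d$. So the number of exponents of height at most $B$ over any one field is bounded in terms of $B$. It therefore suffices to show that the height is bounded in terms of $g$.

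If it were not, there would be a sequence of $g$-critical pairs with height tending to infinity, and hence with $Q\to\infty$. Pass to a subsequence as in Section \ref{limit}. By Lemma \ref{finite}, which holds for every $g$, each point of the support of $D$ has finite order in $\Delta$. This is unaffected by the translation made in Section \ref{signs}, since $H$ is finite.

In the definition of $D$, the terms whose classes lie outside the support add up to zero. So they can eventually be omitted from the congruence of Lemma \ref{sparse}. For each remaining $j$, a fixed positive multiple of $e_j$ lies in $L_0$, so the same multiple of $a_j$ stays within a bounded distance of a multiple of $n$. Thus the height is bounded along the subsequence, a contradiction.

\section{Proof of Theorems \ref{main} and \ref{valuation}}\label{mainproof}

A classical exponent for $K/F$ gives the values $0$ and $\pm\sqrt{Qq}$, so it has $\Val=(g+1)f/2$. In view of Theorem \ref{old}, both theorems follow from one assertion: if $g\in\{3,5,7\}$, the pair $(K,d)$ is $g$-critical, and $Q$ is large enough, then $d$ is degenerate over $K$ or is equivalent to a classical exponent for $K/F$.

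Suppose that there is a sequence of counterexamples with $g$ fixed and $Q\to\infty$. Pass to a subsequence and to equivalent exponents as in Sections \ref{limit} and \ref{signs}. Either $D=1$, or $D$ is as in Proposition \ref{shape}. In both cases $D\in\Z[H]$.

We claim that $d=\ev D$ eventually. We know that $cd=c\ev D$, so $d/N\equiv\ev D/N+t/c\pmod1$ for an integer $t$. Suppose that $t/c$ is not an integer along a subsequence. Then $c\geq2$, and no $p^it/c$ is an integer, because $p$ is invertible modulo $N$. Let $x$ be $1$ or $c-1$. By \eqref{expansion}, $p^ix\ev D/N$ is within $o(1)$ of an integer for all but $o(n)$ values of $i$. Hence
\[
\beta(d)+\beta((c-1)d)=\frac1n\sum_{i=0}^{n-1}\left(\phi\Big(\frac{p^it}{c}\Big)+\phi\Big(\frac{-p^it}{c}\Big)\right)+o(1)=o(1).
\]
But $\beta(1)$ and $\beta(c-1)$ tend to $1$, so by \eqref{bias} the left side is at least $2/g-o(1)$. This proves the claim.

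If $D=1$, then $d$ is degenerate over $K$. Otherwise $d$ is equivalent to
\[
d_{\rho,b}=\sum_{k=0}^{\rho-1}(-Q^b)^k,
\]
where $b$ is a positive integer prime to $g$, and $\rho$ is odd with $3\leq\rho\leq g$. There are three cases.

If $\rho=3$, then $d_{3,b}=Q^{2b}-Q^b+1$ is classical.

If $\rho=g$, we may take $b=2i$ to be even, since only its class modulo $g$ matters. Then $(Q^{2i}+1)d_{g,b}=q^{2i}+1$. For $p=2$, this shows that $d_{g,b}$ is equivalent to $Q^{2i}+1$. For odd $p$, we have $(q^{2i}+1)/2\equiv1\pmod N$, so $d_{g,b}$ is the inverse of $(Q^{2i}+1)/2$.

The only other case is $\rho=5$ and $g=7$. Here $d_{5,b}\,d_{3,5b}=d_{15,b}$, which is congruent to $1$ modulo $N$ because $(-Q^b)^7\equiv-1$. So $d_{5,b}$ is the inverse of the classical exponent $d_{3,5b}$.

In every case the terms of our sequence are eventually not counterexamples, and the proof is complete.

\end{document}
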